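\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Adm}{\operatorname{Adm}}
\newcommand{\df}{\operatorname{def}}

\begin{document}
\begin{center}
\Large\scshape
On the Grothendieck conjecture at parahoric level
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask at which parahoric levels the Newton strata of a Shimura variety
satisfy the strong Grothendieck conjecture and Rapoport's dimension
formula. For a quasi-split simple group with arbitrary ramification,
and a coweight which is not a multiple of a fundamental one, we show
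that the dimension formula holds exactly at the very special levels.
The same answer follows for the Grothendieck conjecture. We also treat
the Hilbert--Siegel moduli spaces of rank at least three, at every
place other than those with completion $\Q_p$. The proof constructs
subvarieties of excess dimension by folding geodesics that start at a
non-special point of the building.
\end{abstract}

\section{Introduction}

Let $G$ be a quasi-split connected reductive group over a
non-archimedean local field $E$. Write $L$ for the completed maximal
unramified extension of $E$ and $\sigma$ for its Frobenius. Fix a
conjugacy class $\mu$ of cocharacters of $G$ and a $\sigma$-stable
parahoric subgroup $K\subset G(L)$. One calls $K$ {\it very special} if
its facet in the building of $G(L)$ is a special vertex. Hyperspecial
subgroups are very special, and every quasi-split group has very
special subgroups.

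To each $b$ in the Kottwitz set $B(G,\mu)$ one attaches
\[ X(\mu,b)_K=\{\,g\in G(L)/K \mid g^{-1}b\sigma(g)\in K\Adm(\mu)K\,\}, \]
where $\Adm(\mu)$ is the admissible set. Let $\nu_b$ be the dominant
Newton point of $b$ and $\df(b)$ its defect. We call
\[ \delta_K(b):=\dim X(\mu,b)_K-\pr{\rho,\mu-\nu_b}+\tfrac12\df(b) \]
the {\it excess} of $b$. {\it Rapoport's formula} is the assertion that
$\delta_K(b)=0$ for all $b\in B(G,\mu)$. When the data come from a
Shimura variety with special fibre $S$ and Newton strata $S_b$, the
{\it strong Grothendieck conjecture} is the assertion
\[ {\rm (SG)}\qquad \overline{S_b}=\bigcup_{b'\le b}S_{b'}
   \quad\text{for all } b\in B(G,\mu). \]

Both are known at hyperspecial level, and both are known to fail in
some examples of parahoric level. We determine the levels at which they
hold. Let $\Sigma$ be the reduced (\'echelonnage) root system of $G$
over $L$. We regard $\mu$ as a dominant coweight of $\Sigma$.

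\begin{thm}\label{11}
Assume that $G^{\rm ad}$ is $E$-simple and that $\mu$ is not a multiple
of a fundamental coweight of $\Sigma$ (in particular $\mu\ne0$).
\begin{itemize}
\item[\rm(1)] Rapoport's formula holds if and only if $K$ is very
special.
\item[\rm(2)] Let $r$ be the number of irreducible components of
$\Sigma$ on which $\mu$ is non-zero. If $K$ is not very special, there
is a class $b\in B(G,\mu)$ with
$\delta_K(b)\ge\max(1,\fl{r/2})$.
\end{itemize}
\end{thm}

No condition is imposed on the residue characteristic or on the
ramification of $G$, and $\mu$ need not be regular. One obtains a
complete list of the levels which are good for all coweights at once.

\begin{thm}\label{12}
Assume that $G^{\rm ad}$ is $E$-simple. Rapoport's formula holds at
level $K$ for every $\mu$ if and only if $K$ is very special or
$\Sigma$ is of type $A_1$.
\end{thm}

Now let $E=\Q_p$, and let $S$ be the geometric special fibre of the
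Kisin--Pappas model \cite{KP} of a Shimura variety of Hodge type with
level $K$ at $p$. Thus $p$ is odd, $G$ is tamely ramified,
$p\nmid|\pi_1(G^{\rm der})|$, and $K$ is a connected stabilizer. These
conditions serve only to supply the properties of $S$ listed in
(\ref{51}).

\begin{thm}\label{13}
If $K$ is very special, then {\rm(SG)} holds for $S$. Conversely, if
{\rm(SG)} holds, then $K$ is very special in every $\Q_p$-simple factor
of $G^{\rm ad}$ in which $\mu$ is not a multiple of a fundamental
coweight.
\end{thm}

Our starting point was the work of C.-F.~Yu \cite{Yu} on the type C
family at primes of good reduction. For the Hilbert--Siegel spaces in
that family we can say more.

\begin{thm}\label{14}
Let $S$ as above be a Hilbert--Siegel moduli space, of abelian
varieties of dimension $n[F:\Q]$ with multiplication by a totally real
field $F$. Let $\mathfrak p\mid p$ be a prime of $F$, with ramification
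index $e$ and residue degree $f$. Assume that $f\ge2$, or that $e\ge2$
and $n\ge3$. If {\rm(SG)} holds, then the level at $\mathfrak p$ is
very special.

In particular, if $n\ge3$ and $F_{\mathfrak p}\ne\Q_p$ for all
$\mathfrak p\mid p$, then {\rm(SG)} holds if and only if $K$ is very
special.
\end{thm}

For the Siegel moduli spaces, (SG) is a theorem of Oort \cite{Oo}. Yu
\cite{Yu} proved the weak form of the conjecture for type C, and
Hamacher \cite{Ha2,Ha3} proved (SG) at hyperspecial level for PEL and
Hodge type. The dimension formula was conjectured in \cite{Ra} and
proved at hyperspecial level in \cite{GHKR,Vi1,Ha1,Zh}. Its extension
to very special level is in \cite[Theorem 2.29]{He3}, and (SG) follows
from it by an argument of Viehmann \cite{Vi2}. So the ``if'' directions
above rest on known results. The converses are what is new here.

Failure at other levels was first seen by Stamm \cite{St}, for Hilbert
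modular surfaces with Iwahori level; see \cite[Remarks 3.6]{HR}. He and
Nie \cite{HN} determined when the $\mu$-ordinary locus is dense, which
is necessary for (SG). Our theorems also cover cases where it is dense,
such as Example~\ref{45}. At Iwahori level, dimensions were studied by
G\"ortz and Yu \cite{GY} for the Siegel supersingular locus, and by He
and Q.~Yu \cite{HY} for sufficiently regular $\mu$. Trentin and
Viehmann \cite{TV} found failures of the closure relations inside
single Iwahori double cosets.

Our results fall short of a classification of all triples $(G,\mu,K)$.
We do not treat groups that are not quasi-split. Multiples of
fundamental coweights are treated only in the cases of
Theorems~\ref{12} and \ref{14}; type $A_1$ shows that there are real
exceptions among them. When Rapoport's formula fails we bound the
excess from below, but do not compute it.

Section 2 collects known results and reduces the problem to unramified
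groups. In Section 3 we construct subvarieties of $X(\mu,b)_K$. The
passage to unipotent orbits is taken from \cite{GHKR}, and the use of
folded geodesics comes from the path and gallery models
\cite{Li,GL,KM}. The new point is that a path starting at a non-special
point gains an explicit sum of fractional parts in its dimension. In
Section 4 we find paths for which this sum is positive. Section 5
contains the application to Newton strata.

\section{Preliminaries}

\subsection{}\label{21}
The numbers $\delta_K(b)$ and the poset $B(G,\mu)$ depend only on the
adjoint group, and the excess is additive over $E$-simple factors.
Choose a $\sigma$-stable apartment $V$ of the reduced building over $L$
which comes from a maximal $E$-split torus and contains the facet of
$K$. Take a $\sigma$-fixed special vertex as origin. The walls of $V$
are then the hyperplanes $\alpha=m$ with $\alpha\in\Sigma$, $m\in\Z$.
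The action of $\sigma$ on $V$ is linear and preserves a system of
positive roots. Let $W$ be the Weyl group, $Q^\vee$ the coroot lattice,
and $\rho$ the half sum of the positive roots of $\Sigma$.

Fix a $\sigma$-fixed point $v$ in the facet of $K$. We call a root
$\alpha$ {\it integral at} $x\in V$ if $\alpha(x)\in\Z$. Thus $K$ is
very special if and only if every root is integral at $v$. We write
$\{a\}=a-\fl a$ and $a^+=\max(a,0)$.

\subsection{}\label{22}
The preimage of $X(\mu,b)_K$ in the affine flag variety is a bundle
whose fibre is a flag variety. It is the union of the affine
Deligne--Lusztig varieties $X_w(b)$ with $w\in W_K\Adm(\mu)W_K$. By
He's theorem (\cite[Theorem 6.1]{He1}, \cite[Theorem 2.23]{He3}), the
dimension of $X_w(b)$ is determined by the class polynomials of $w$.
The classes $b$, their Newton points, their defects and their partial
order are likewise described by the straight elements of the
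Iwahori--Weyl group \cite{He1,He2}. Hence $B(G,\mu)$ and $\delta_K$
depend only on $(\Sigma,\sigma,\mu,v)$.

By this standard reduction we assume, until the end of Section 4, that
$E=\F_q(\!(t)\!)$ and that $G$ is the adjoint unramified group attached
to $(\Sigma,\sigma)$.

\subsection{}\label{23}
We use the following results.
\begin{itemize}
\item[(a)] If $K$ is very special, then $\delta_K(b)=0$ for all $b$.
After (\ref{22}) this is the hyperspecial case, proved in \cite{Ha1}.
\item[(b)] If $K'\subset K$, then $X(\mu,b)_{K'}\to X(\mu,b)_K$ is
surjective \cite{He2}. Hence $\delta_{K'}(b)\ge\delta_K(b)$.
\item[(c)] The poset $B(G,\mu)$ has a largest element $b_\mu$, and
every maximal chain from $b$ to $b_\mu$ has length
\[ l(b)=\pr{\rho,\mu-\nu_b}+\tfrac12\df(b); \]
see \cite[Section 7]{Ch} and \cite[Section 3]{Ha2}.
\end{itemize}

\subsection{}\label{24}
We normalize $V$ so that $t^\nu$ acts as translation by $\nu$. Let $U$
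and $U^+$ be the groups of $L$-points of the negative and the positive
maximal unipotent subgroups. A subscript $x\in V$ denotes the
stabilizer of $x$. The group $U_{-\alpha}(t^mO_L)$ fixes the
half-apartment $\alpha\ge-m$, so
\[ U_x=\prod_{\alpha>0}U_{-\alpha}\bigl(t^{-\fl{\alpha(x)}}O_L\bigr). \]
Put $h(x)=\sum_{\alpha>0}\fl{\alpha(x)}$. If $Y\subset U$ is the
preimage of a locally closed subset of $U/U_x$, set
$\dim Y=\dim(Y/U_x)+h(x)$. This does not depend on $x$.

Let $b=t^\nu$, and let $\nu^\diamond$ be the $\sigma$-average of $\nu$.
Then $\nu_b$ is the dominant conjugate of $\nu^\diamond$, and
$\df(b)=0$. Define $\phi_b:U\to U$ by
$\phi_b(u)=u^{-1}b\sigma(u)b^{-1}$. For bounded $Y$ as above, the
difference $\dim\phi_b^{-1}(Y)-\dim Y$ is the sum of the negative
slopes of ${\rm Ad}(b)\sigma$ on ${\rm Lie}\,U$; see
\cite[Section 5.3]{GHKR}, and \cite{Ha1} for unramified groups. That
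is,
\begin{equation}\label{eq:lang}
\dim\phi_b^{-1}(Y)=\dim Y-\sum_{\alpha>0}\pr{\alpha,\nu^\diamond}^+
=\dim Y-\pr{\rho,\nu+\nu_b}.
\end{equation}

\section{Construction of subvarieties}

\subsection{}\label{31}
Let $\alpha_1,\dots,\alpha_m$ be a sequence of simple roots, with
reflections $s_1,\dots,s_m$, such that $w=s_m\cdots s_1$ is a reduced
expression. Put $\beta_j=s_1\cdots s_{j-1}\alpha_j$. The $\beta_j$ are
the positive roots that $w$ makes negative.

A {\it folding datum} consists of such a sequence, a point $x\in Wv$, a
coweight $\lambda\in W\mu$, and times $0\le t_1\le\dots\le t_m\le1$,
such that
\begin{itemize}
\item[(F1)] $\pr{\beta_j,\lambda}>0$ for all $j$;
\item[(F2)] $\beta_j(x+t_j\lambda)\in\Z$ for all $j$;
\item[(F3)] $wx-\sigma x\in Q^\vee$.
\end{itemize}

\begin{prop}\label{32}
For every folding datum there is a class $b\in B(G,\mu)$ with
\[ \delta_K(b)\ \ge\ \sum_{j=1}^m\{\beta_j(x)\}. \]
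\end{prop}

The proof occupies the rest of this section.

\subsection{}\label{33}
Put $t_0=0$, $t_{m+1}=1$ and $\lambda_j=s_j\cdots s_1\lambda$. Define
\[ x_0=x,\qquad x_{j+1}=x_j+(t_{j+1}-t_j)\lambda_j,\qquad
   z_j=x_j+(1-t_j)\lambda_j\qquad(0\le j\le m). \]
Thus $z_0=x+\lambda$, $z_m=x_{m+1}$, and $x_{j+1}$ lies on the segment
$[x_j,z_j]$.

Let $a_j$ be the reflection in the hyperplane $\alpha_j=\alpha_j(x_j)$.
By induction $x_j=a_{j-1}\cdots a_1(x+t_j\lambda)$, and (F2) shows that
this hyperplane is a wall. We have $z_j=a_jz_{j-1}$, and (F1) gives
$\alpha_j(z_j)\le\alpha_j(x_j)$. In particular
$x_{m+1}\in w(x+\lambda)+Q^\vee$. By (F3),
\[ \nu:=x_{m+1}-\sigma x\ \in\ \mu+Q^\vee . \]
We take $b=t^\nu$.

Let $Z$ be the set of sequences $(y_0,\dots,y_{m+1})$ of points of the
building with $y_0=x$ and $(y_j,y_{j+1})\in U\cdot(x_j,x_{j+1})$ for
all $j$. It is an iterated bundle with fibres
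$U_{x_j}/(U_{x_j}\cap U_{x_{j+1}})$. Hence it is an irreducible variety
of dimension
\[ D=\sum_{j=0}^m\sum_{\alpha>0}
     \bigl(\fl{\alpha(x_j)}-\fl{\alpha(x_{j+1})}\bigr)^+ . \]
Each point of $Z$ is a polygonal path of total length $|\mu|$. Let
$Z^\circ$ be the set of those which are geodesics, that is, for which
${\rm dist}(x,y_{m+1})=|\mu|$.

\begin{lemma}\label{34}
The set $Z^\circ$ is open and non-empty.
\end{lemma}
\begin{proof}
Choose an alcove with $x$ in its closure. The closure of an orbit of
the corresponding Iwahori subgroup is obtained by reflecting
successively in walls towards that alcove. Such reflections do not
increase the distance from $x$. So the conditions
${\rm dist}(x,y_{m+1})\le R$ are closed. The distance takes finitely
many values on $Z$, all at most $|\mu|$, so $Z^\circ$ is open.

Choose $u_j\in U_{-\alpha_j}(L)$ whose fixed set in $V$ is exactly
$\alpha_j\ge\alpha_j(x_j)$. The points $y_j=u_1\cdots u_{j-1}x_j$ form
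an element of $Z$. Put $p_j=u_{j+1}\cdots u_mx_{m+1}$. We show by
descending induction that $p_j\in U^+_{x_j}z_j$. This is clear for
$j=m$.

Suppose it holds for some $j\ge1$. Let $N\subset U^+$ be generated by
the root groups other than $U_{\alpha_j}$. An element of
$U_{\alpha_j}(L)$ which fixes $x_j$ also fixes $z_j$, because
$\alpha_j(z_j)\le\alpha_j(x_j)$. So $p_j\in N_{x_j}z_j$. Since
$\alpha_j$ is simple, $u_j$ normalizes $N_{x_j}$. Write
$u_j=u'n_ju''$, where $u',u''\in U_{\alpha_j}(L)$ fix $x_j$ and $n_j$
acts on $V$ as $a_j$. Then $u_jz_j=u'z_{j-1}$, and so
\[ p_{j-1}=u_jp_j\in U^+_{x_j}z_{j-1}. \]
A root element fixing $x_j$ fixes one of the ends of the segment
$[x_{j-1},z_{j-1}]$. The product decomposition of $U^+_{x_j}$ holds in
any order, so $U^+_{x_j}\subset U^+_{x_{j-1}}U^+_{z_{j-1}}$. This
completes the induction.

For $j=0$ we get $y_{m+1}\in U_x^+(x+\lambda)$, and this point has
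distance $|\mu|$ from $x$.
\end{proof}

\subsection{}\label{35}
A geodesic is determined by its ends, so the map
$Z^\circ\to U/U_{x_{m+1}}$ given by $y_{m+1}$ is injective. Let
$Y\subset U$ be the preimage of the closure of its image. Then $Y$ is
stable under $U_x$ on the left, and
\[ \dim Y=D+h(x_{m+1}). \]

Let $K_x$ be the parahoric subgroup of $x$. A geodesic in $Z^\circ$
lies in an apartment, and an element of $K_x$ moves that apartment to
$V$. The segments of the geodesic are $U$-translates of segments with
directions in $W\mu$. Hence $y_{m+1}\in K_x(x+W\mu)$.

Write $x=\dot nv$, where $\dot n$ is a lift of an element of $W$ to the
simply connected cover. Let $u\in\phi_b^{-1}(Y)$ and $g=u\dot n$. Then
\[ g^{-1}b\sigma(g)\,v=\dot n^{-1}\phi_b(u)\,x_{m+1}. \]
Since $\nu\in\mu+Q^\vee$, the coset $g^{-1}b\sigma(g)K$ lies in the
same connected component of $G(L)/K$ as $t^\mu K$. On this component
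the map $g'K\mapsto g'v$ is injective. So the coset lies in the closure
of $\bigcup_{\lambda'\in W\mu}Kt^{\lambda'}K/K$, which is
$K\Adm(\mu)K/K$.

Thus $u\mapsto u\dot nK$ embeds $\phi_b^{-1}(Y)/U_x$ into
$X(\mu,b)_K$. In particular $b\in B(G,\mu)$, and \eqref{eq:lang} gives
\begin{equation}\label{eq:low}
\dim X(\mu,b)_K\ \ge\ D+h(x_{m+1})-h(x)-\pr{\rho,\nu+\nu_b}.
\end{equation}

\subsection{}\label{36}
It remains to evaluate the right-hand side. For $y,\eta\in V$ put
\[ \Theta(y,\eta)=\sum_{\alpha>0,\ \pr{\alpha,\eta}>0}\{\alpha(y)\}. \]
We have
$\sum_{\alpha>0}\pr{\alpha,\lambda_j}^+=\pr{\rho,\mu+\lambda_j}$ and
$\pr{\rho,x_{m+1}-x}=\pr{\rho,\nu}$. Therefore
\begin{align*}
D+h(x_{m+1})-h(x)
&=\sum_{j=0}^m\ \sum_{\alpha>0,\ \pr{\alpha,\lambda_j}>0}
   \bigl(\fl{\alpha(x_{j+1})}-\fl{\alpha(x_j)}\bigr)\\
&=\pr{\rho,\mu+\nu}+\sum_{j=0}^m
   \bigl(\Theta(x_j,\lambda_j)-\Theta(x_{j+1},\lambda_j)\bigr).
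\end{align*}
The root $\alpha_j$ is integral at $x_j$, and $s_j$ permutes the other
positive roots without changing their fractional parts at $x_j$. Hence
$\Theta(x_j,\lambda_{j-1})=\Theta(x_j,\lambda_j)$. The last sum
therefore collapses to
\[ \Theta(x,\lambda)-\Theta(x_{m+1},w\lambda)
  =\Theta(x,\lambda)-\Theta(wx,w\lambda). \]
Both terms are sums of $\{\beta(x)\}$ over roots $\beta$ with
$\pr{\beta,\lambda}>0$. The first runs over those with $\beta>0$, the
second over those with $w\beta>0$. By (F1), the second set is the first
with $\beta_1,\dots,\beta_m$ removed. Substituting in \eqref{eq:low},
we get
\[ \dim X(\mu,b)_K\ \ge\ \pr{\rho,\mu-\nu_b}+\sum_j\{\beta_j(x)\}. \]
As $\df(b)=0$, Proposition~\ref{32} follows. \qed

\section{The main theorem}

In this section $G$ is $E$-simple. Then
$\Sigma=\Sigma_0\sqcup\dots\sqcup\Sigma_{f-1}$, where the
$\Sigma_i=\sigma^i\Sigma_0$ are irreducible. Let $\tau$ be the
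automorphism $\sigma^f$ of $\Sigma_0$.

\begin{lemma}\label{41}
Let $\mu$ be a dominant coweight of an irreducible root system which is
not a multiple of a fundamental coweight. Let $\alpha\ne\alpha'$ be
simple roots. Assume that they are adjacent, or that a diagram
automorphism maps $\alpha$ to $\alpha'$. Then some $\lambda\in W\mu$
satisfies $\pr{\alpha,\lambda}>0$ and $\pr{\alpha',\lambda}>0$.
\end{lemma}
\begin{proof}
It suffices to find $\lambda\in W\mu$ which is regular for the rank two
subsystem spanned by $\alpha$ and $\alpha'$.

Suppose first that the roots are adjacent.

In the simply laced case, join two nodes on which $\mu$ is positive by
a path in the Dynkin diagram. The first root of the path and the sum of
the others form a base of a parabolic subsystem of type $A_2$, for
which $\mu$ is regular. All such subsystems are conjugate.

In types $B_n$ and $C_n$, the hypothesis says that $\mu$ has
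coordinates $\mu_i>\mu_j>0$. The vector $(\mu_i,\mu_j)$ is regular for
$B_2$. If $k$ is a third index, $(\mu_i,\mu_j,-\mu_k)$ is regular for
$A_2$.

The reflection arrangement of $F_4$ contains that of $B_4$, so $\mu$
lies on no ray of the latter. The previous case then handles the
subsystem $B_2$ and the long subsystem $A_2$. The symmetry of the
Coxeter graph handles the short one. In type $G_2$, $\mu$ is regular.

Now suppose that $\alpha$ and $\alpha'$ are orthogonal, and that
$\pr{\alpha,\lambda}\pr{\alpha',\lambda}=0$ for all $\lambda\in W\mu$.
In type $A_n$ this forces all coordinates of $\mu$ but one to be equal.
In type $D_n$ we may take the roots to be
$\varepsilon_{n-1}\pm\varepsilon_n$, and then all $|\mu_i|$ are equal.
In type $E_6$, conjugate $\alpha$ to the highest root $\theta$. The
stabilizer of $\theta$ is transitive on the subsystem $A_5$ orthogonal
to $\theta$, so $\mu$ is orthogonal to this subsystem. In each case
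$\mu$ is a multiple of a fundamental coweight, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{11}.}\label{42}
By (\ref{23})(a) it is enough to prove (2). So some root, and hence
some simple root, is not integral at $v$. We construct folding data in
three cases. Note that if $\pr{\beta,\lambda}>0$, then
$\beta(x+t\lambda)\in\Z$ for some $t\in[0,1]$.

\medskip\noindent{\it Case 1: $r\ge2$.}
Choose a simple root $\gamma\in\Sigma_0$ with $a=\gamma(v)\notin\Z$.
Put $\gamma_i=\sigma^i\gamma$ for $0\le i<f$, and let $m=2\fl{r/2}$.
Choose indices $i_1<\dots<i_m$ of components on which $\mu$ is
non-zero, and $\lambda\in W\mu$ with $\pr{\gamma_{i_k},\lambda}>0$ for
all $k$. Let $c_i$ be the number of $k$ with $i_k\le i$, and set
\[ w=\prod_{k=1}^ms_{\gamma_{i_k}},\qquad
   x=\Bigl(\prod_{i=0}^{f-1}s_{\gamma_i}^{c_i}\Bigr)v . \]
Since $c_{f-1}$ is even, $wx=\sigma x$. Choose a time satisfying (F2)
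for each $\gamma_{i_k}$. The reflections commute, so we may list them
in order of increasing time. This is a folding datum. As
$\gamma_{i_k}(x)=(-1)^ka$, the sum in Proposition~\ref{32} is
$\fl{r/2}$.

\medskip
From now on $r=1$, and we may assume that $\mu$ is supported on
$\Sigma_0$. A folding datum for $(\Sigma_0,\tau)$ with point $x'$ gives
one for $(\Sigma,\sigma)$ with point
$(x',\sigma x',\dots,\sigma^{f-1}x')$ and the same sum. So we may
assume that $f=1$. We need a datum with sum $1$.

\medskip\noindent{\it Case 2: $r=1$ and $\tau\ne1$.}
Here $\Sigma$ is simply laced. Consider the lattice spanned by the
$W^\tau$-orbits of the simple roots moved by $\tau$. If it contains a
simple root $\beta$ adjacent to a $\tau$-fixed simple root $\gamma$, it
contains $s_\gamma\beta-\beta=\gamma$. So it is the whole root lattice.
Hence there are a $\tau$-fixed point $y\in Wv$ and a simple root
$\alpha$ with $\alpha':=\tau\alpha\ne\alpha$ and
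$a:=\alpha(y)=\alpha'(y)\notin\Z$. Put
\[ x=s_\alpha y,\qquad w=s_{\alpha'}s_\alpha . \]
Then $wx=s_{\alpha'}y=\tau x$. Choose $\lambda$ by Lemma~\ref{41}.

If $\alpha$ and $\alpha'$ are orthogonal, they are the roots $\beta_j$,
and their values at $x$ are $-a$ and $a$. We order them by time as in
Case 1.

If they are adjacent, then $\beta_1=\alpha$ and
$\beta_2=\alpha+\alpha'$, again with values $-a$ and $a$. Replacing $y$
by $s_{\alpha+\alpha'}y$ changes the sign of $a$, so we may assume
$\{a\}\le1/2$. Then (F2) holds with
\[ t_1=\frac{\{a\}}{\pr{\beta_1,\lambda}}\ \le\ \frac12\ \le\
   t_2=1-\frac{\{a\}}{\pr{\beta_2,\lambda}} . \]
In both cases the sum is $\{-a\}+\{a\}=1$.

\medskip\noindent{\it Case 3: $r=1$ and $\tau=1$.}
The hypothesis on $\mu$ implies that $\Sigma$ has rank at least two. If
$K$ is an Iwahori subgroup, we use (\ref{23})(b) to replace its facet
by a face of codimension one, which is not a vertex. So some roots are
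integral at $v$ and some are not. As $\Sigma$ is irreducible, we find
an integral root and a non-integral root which are not orthogonal. The
roots in their span form an irreducible parabolic subsystem $\Psi$ of
rank two.

After conjugating by $W$, we obtain $x\in Wv$ and adjacent simple roots
$\alpha,\alpha'$ spanning $\Psi$ such that $\gamma=s_\alpha\alpha'$ is
integral at $x$, while some root of $\Psi$ is not. Since $\alpha$ and
$\gamma$ generate the root lattice of $\Psi$, the root $\alpha$ is not
integral at $x$. Take $w=s_\alpha s_{\alpha'}s_\alpha=s_\gamma$. Then
(F3) holds, and
\[ \beta_1=\alpha,\qquad\beta_2=\gamma,\qquad\beta_3=c\gamma-\alpha,
   \qquad c=-\pr{\alpha,\alpha'^\vee}\ge1 . \]

Put $a=\{-\alpha(x)\}$. We may assume $a\le1/2$. Indeed, $a$ is
replaced by $1-a$ if we interchange $\alpha$ and $\alpha'$ when $\Psi$
is of type $A_2$, or apply the longest element of the Weyl group of
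$\Psi$ to $x$ when $\Psi$ is of type $B_2$ or $G_2$.

Choose $\lambda$ by Lemma~\ref{41} and put $k_j=\pr{\beta_j,\lambda}$.
Then $k_1\ge1$ and $k_3\ge k_2-k_1\ge1$. The times
\[ t_1=\frac a{k_1},\qquad t_2=1-\frac{k_1}{k_2},\qquad
   t_3=1-\frac a{k_3} \]
satisfy (F2). They are non-decreasing because $a\le1/2$ and
\[ k_2\le2k_1(k_2-k_1)\le2k_1k_3 . \]
The sum is $(1-a)+0+a=1$. \qed

\subsection{Proof of Theorem~\ref{12}.}\label{43}
If $\Sigma$ is not of type $A_1$, apply Theorem~\ref{11} to a regular
$\mu$, and use (\ref{23})(a). It remains to treat the Iwahori level in
type $A_1$. By (\ref{23})(a) and (b) we have $\delta_K\ge0$. In the
other direction, He \cite[Corollary 10.4]{He1} proves
\[ \dim X_w(b)\le\tfrac12\bigl(\ell(w)+\ell(\eta(w))-\df(b)\bigr)
   -\pr{\rho,\nu_b}, \]
where $\eta(w)\in W$ is a conjugate of the finite part of $w$. An
element $w\in\Adm(\mu)$ is either a translation of length
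$\pr{2\rho,\mu}$, or has smaller length. As $\ell(\eta(w))\le1$, in
both cases $\ell(w)+\ell(\eta(w))\le\pr{2\rho,\mu}$. Hence
$\delta_K\le0$. \qed

\begin{prop}\label{44}
Let $\Sigma$ be of type $C_n$ with $n\ge3$, and let
$\mu=(e/2,\dots,e/2)$ with $e\ge2$. If $K$ is not very special, then
$\delta_K(b)\ge1$ for some $b$.
\end{prop}
\begin{proof}
The simple roots are $\varepsilon_i-\varepsilon_{i+1}$ and
$2\varepsilon_n$, and $Q^\vee=\Z^n$. The vertices of the base alcove
are the points $(\frac12,\dots,\frac12,0,\dots,0)$. Such a vertex is
special exactly when its coordinates are all equal. By (\ref{23})(b) we
may assume that $v$ is a non-special vertex, or the midpoint
$(\frac14,\dots,\frac14)$ of the edge joining the two special vertices.

We take $\lambda=\mu$. Only the last three coordinates are involved,
and we renumber them $1,2,3$. Let $r_1,r_2,r_3$ be the corresponding
simple reflections. Every $\beta_j$ below has $\pr{\beta_j,\mu}=e$.

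If $v$ is a vertex, choose $x\in Wv$ ending in $(0,\frac12,0)$ or
$(\frac12,0,\frac12)$. The sequence $r_3,r_2,r_1,r_3,r_2$ gives:
\[ \begin{array}{c|ccccc}
\beta_j&2\varepsilon_3&\varepsilon_2+\varepsilon_3&
\varepsilon_1+\varepsilon_3&2\varepsilon_2&\varepsilon_1+\varepsilon_2\\
\hline
\{\beta_j(x)\}&0&1/2&0&0&1/2\\
e\,t_j&0&1/2&1&1&3/2
\end{array} \]
Here $w(\xi_1,\xi_2,\xi_3)=(-\xi_3,-\xi_2,\xi_1)$, so (F3) holds.

If $v$ is the midpoint, choose $x$ ending in $(\frac14,-\frac14)$. The
sequence $r_3,r_2,r_3$ gives the roots $2\varepsilon_3$,
$\varepsilon_2+\varepsilon_3$, $2\varepsilon_2$, with fractional parts
$\frac12,0,\frac12$. We take $e\,t_j=\frac12,1,\frac32$, and we have
$wx=x$.

In both cases $t_j\le1$ because $e\ge2$, and the sum is $1$.
\end{proof}

\subsection{Example.}\label{45}
Take $\Sigma=C_2\times C_2$, with $\sigma$ exchanging the factors. Let
$\mu$ be $(\frac12,\frac12)$ and $v$ be $(\frac12,0)$ in each factor.
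This is the Hilbert--Siegel space of dimension $6$ at an inert prime of
a real quadratic field, with paramodular level. The group $W_K$ is
transitive on $W\mu$, so the ordinary locus is dense \cite{HN}.

Put $\lambda=\mu$ and $x=((0,\frac12),(\frac12,0))$. In each factor use
the roots $2\varepsilon_2$, $\varepsilon_1+\varepsilon_2$,
$2\varepsilon_1$ at the times $0,\frac12,1$. One finds
$\nu^\diamond=0$, so $b$ is basic, and the sum in
Proposition~\ref{32} is $1$. The supersingular locus therefore has
dimension at least $4$. At hyperspecial level it has dimension $3$.

\section{Closures of the Newton strata}

\subsection{}\label{51}
We return to the special fibre $S$ of Section 1, and put
$d=\pr{2\rho,\mu}$. We use only the following properties.
\begin{itemize}
\item[(S1)] $S$ is of finite type over $\overline\F_p$ and of pure
dimension $d$.
\item[(S2)] The $S_b$ are the Newton strata of an $F$-isocrystal with
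$G$-structure on the perfection of $S$, and $S_b\neq\emptyset$ exactly
for $b\in B(G,\mu)$.
\item[(S3)] $\dim S_b=\pr{2\rho,\nu_b}+\dim X(\mu,b)_K$.
\end{itemize}
The first follows from flatness \cite{KP}. For the second see
\cite{HK,KMS}. The third follows from the almost product structure of
\cite{HK}, whose uniformization hypothesis is proved in \cite{GLX},
together with the dimension of the central leaves \cite{Ki}. The
differing conventions for $\mu$ in these references do not affect our
hypotheses.

By (\ref{23})(c), property (S3) can be written as
\begin{equation}\label{eq:dim}
\dim S_b=d-l(b)+\delta_K(b).
\end{equation}

\begin{prop}\label{52}
Property {\rm(SG)} holds if and only if $\delta_K(b)\le0$ for all
$b\in B(G,\mu)$.
\end{prop}
\begin{proof}
Assume (SG). If $b<b'$, then
$S_b\subset\overline{S_{b'}}\setminus S_{b'}$, so
$\dim S_b<\dim S_{b'}$. Following a maximal chain from $b$ to $b_\mu$
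gives $\dim S_b\le d-l(b)$. By \eqref{eq:dim}, $\delta_K(b)\le0$.

For the converse we apply Viehmann's criterion \cite[Lemma 5.12]{Vi2}.
It says that if the Newton stratification is topologically strongly
pure, and every $S_b$ has codimension at least $l(b)$, then every $S_b$
is pure of that codimension and (SG) holds. The purity hypothesis holds
for all $F$-isocrystals with $G$-structure, by
\cite[Proposition 1]{Ha3}. The bound on the codimension is
\eqref{eq:dim}.
\end{proof}

\subsection{Proof of Theorems~\ref{13} and \ref{14}.}
If $K$ is very special, (SG) follows from (\ref{23})(a) and
Proposition~\ref{52}.

Suppose that one simple factor of $G^{\rm ad}$ has a class of positive
excess. In each of the other factors take the largest class $b_\mu$.
Its excess is $\dim X(\mu,b_\mu)_K\ge0$. We obtain a class of positive
excess for $G$, so (SG) fails by Proposition~\ref{52}. Together with
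Theorem~\ref{11}, this proves Theorem~\ref{13}.

In Theorem~\ref{14}, the simple factor at $\mathfrak p$ is
${\rm Res}_{F_{\mathfrak p}/\Q_p}{\rm PGSp}_{2n}$. Its root system
$\Sigma$ consists of $f$ copies of $C_n$, and $\mu$ is
$(e/2,\dots,e/2)$ on each copy. We apply Theorem~\ref{11} if $f\ge2$,
and Proposition~\ref{44} if $f=1$. \qed

\begin{thebibliography}{99}
\small
\bibitem{Ch} C.-L. Chai, Newton polygons as lattice points.
{\it Amer. J. Math.} {\bf 122} (2000).
\bibitem{GL} S. Gaussent and P. Littelmann, LS galleries, the path
model, and MV cycles. {\it Duke Math. J.} {\bf 127} (2005).
\bibitem{GLX} I. Gleason, D. G. Lim and Y. Xu, The connected components
of affine Deligne--Lusztig varieties. arXiv:2208.07195.
\bibitem{GHKR} U. G\"ortz, T. Haines, R. Kottwitz and D. Reuman,
Dimensions of some affine Deligne--Lusztig varieties.
{\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 39} (2006).
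\bibitem{GY} U. G\"ortz and C.-F. Yu, The supersingular locus in Siegel
modular varieties with Iwahori level structure.
{\it Math. Ann.} {\bf 353} (2012).
\bibitem{Ha1} P. Hamacher, The dimension of affine Deligne--Lusztig
varieties in the affine Grassmannian. {\it Int. Math. Res. Not.} (2015).
\bibitem{Ha2} P. Hamacher, The geometry of Newton strata in the
reduction modulo $p$ of Shimura varieties of PEL type.
{\it Duke Math. J.} {\bf 164} (2015).
\bibitem{Ha3} P. Hamacher, The almost product structure of Newton
strata in the deformation space of a Barsotti--Tate group with
crystalline Tate tensors. {\it Math. Z.} {\bf 287} (2017).
\bibitem{HK} P. Hamacher and W. Kim, $l$-adic \'etale cohomology of
Shimura varieties of Hodge type with non-trivial coefficients.
{\it Math. Ann.} {\bf 375} (2019).
\bibitem{He1} X. He, Geometric and homological properties of affine
Deligne--Lusztig varieties. {\it Ann. of Math.} {\bf 179} (2014).
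\bibitem{He2} X. He, Kottwitz--Rapoport conjecture on unions of affine
Deligne--Lusztig varieties. {\it Ann. Sci. \'Ecole Norm. Sup.}
{\bf 49} (2016).
\bibitem{He3} X. He, Hecke algebras and $p$-adic groups.
{\it Current Developments in Mathematics 2015}, Int. Press, 2016.
\bibitem{HN} X. He and S. Nie, On the $\mu$-ordinary locus of a Shimura
variety. {\it Adv. Math.} {\bf 321} (2017).
\bibitem{HR} X. He and M. Rapoport, Stratifications in the reduction of
Shimura varieties. {\it Manuscripta Math.} {\bf 152} (2017).
\bibitem{HY} X. He and Q. Yu, Dimension formula for the affine
Deligne--Lusztig variety $X(\mu,b)$. {\it Math. Ann.} {\bf 379} (2021).
\bibitem{KM} M. Kapovich and J. Millson, A path model for geodesics in
Euclidean buildings and its applications to representation theory.
{\it Groups Geom. Dyn.} {\bf 2} (2008).
\bibitem{Ki} W. Kim, On central leaves of Hodge-type Shimura varieties
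with parahoric level structure. {\it Math. Z.} {\bf 291} (2019).
\bibitem{KMS} M. Kisin, K. Madapusi Pera and S. W. Shin, Honda--Tate
theory for Shimura varieties. {\it Duke Math. J.} {\bf 171} (2022).
\bibitem{KP} M. Kisin and G. Pappas, Integral models of Shimura
varieties with parahoric level structure. {\it Publ. Math. IH\'ES}
{\bf 128} (2018).
\bibitem{Li} P. Littelmann, Paths and root operators in representation
theory. {\it Ann. of Math.} {\bf 142} (1995).
\bibitem{Oo} F. Oort, Newton polygon strata in the moduli space of
abelian varieties. {\it Moduli of Abelian Varieties}, Progr. Math.
{\bf 195}, Birkh\"auser, 2001.
\bibitem{Ra} M. Rapoport, A guide to the reduction modulo $p$ of
Shimura varieties. {\it Ast\'erisque} {\bf 298} (2005).
\bibitem{St} H. Stamm, On the reduction of the
Hilbert--Blumenthal-moduli scheme with $\Gamma_0(p)$-level structure.
{\it Forum Math.} {\bf 9} (1997).
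\bibitem{TV} S. Trentin and E. Viehmann, Closure relations of Newton
strata in Iwahori double cosets. arXiv:2106.07284.
\bibitem{Vi1} E. Viehmann, The dimension of some affine
Deligne--Lusztig varieties. {\it Ann. Sci. \'Ecole Norm. Sup.}
{\bf 39} (2006).
\bibitem{Vi2} E. Viehmann, On the geometry of the Newton
stratification. {\it Shimura Varieties}, London Math. Soc. Lecture Note
Ser. {\bf 457}, 2020.
\bibitem{Yu} C.-F. Yu, On the slope stratification of certain Shimura
varieties. {\it Math. Z.} {\bf 251} (2005).
\bibitem{Zh} X. Zhu, Affine Grassmannians and the geometric Satake in
mixed characteristic. {\it Ann. of Math.} {\bf 185} (2017).
\end{thebibliography}

\end{document}
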